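\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Henselian rationality in arbitrary transcendence degree]{Henselian rationality in arbitrary transcendence degree over perfect fields and tame fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
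A valued function field $(F|K,w)$ of transcendence degree $n$ is henselian rational if $F^h=K(X_1,\dots,X_n)^h$ for suitable $X_i\in F^h$. For $n=1$, Kuhlmann proved that immediate function fields over tame fields have this property, and Dutta and Ghosh obtained partial results over perfect fields. We study the problem for every $n$.

Let $K$ be a perfect field of rank one, or more generally a deeply ramified field of rank one, or else a tame field of any rank. For every separable immediate function field over $K$ we find elements $X_i$ with $[F^h:K(X_1,\dots,X_n)^h]\le (n+1)!$. Neither $F$ nor $K$ is enlarged. Henselian rationality follows whenever the residue characteristic exceeds $(n+1)!$. The $X_i$ are obtained from a Galois stable lattice in a linear system, chosen to optimize the value of a Chow form.

We also prove, in every positive characteristic and for every $n$, that a function field over a perfect field is henselian rational for each rank one valuation whose completion is inseparable.
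\end{abstract}

\maketitle

\section{Introduction}

\subsection{The henselian rationality problem}
Let $(F|K,w)$ be a valued function field of transcendence degree $n\ge1$ and residue characteristic $p>0$. We extend $w$ to an algebraic closure $\ol F$, form all henselizations inside $\ol F$, and write $v$ for the restriction of $w$ to $\ol K$.

\begin{Definition}
The extension $(F|K,w)$ is \textbf{henselian rational} if there are $X_1,\dots,X_n\in F^h$ such that $F^h=K(X_1,\dots,X_n)^h$.
\end{Definition}

Suppose that the extension is \textit{immediate}, that is, $wF=vK$ and $Fw=Kv$. For any transcendence basis $X$, the Lemma of Ostrowski shows that $[F^h:K(X)^h]$ is a power of $p$ and consists entirely of defect. The problem is to choose $X$ so that this defect disappears. It is a basic obstacle to local uniformization and to the model theory of valued fields in residue characteristic $p$.

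For $n=1$ and $K$ tame, the problem was solved by Kuhlmann \cite{Kuh19}, and Ducros and Loeser \cite{DL26} have given a second proof. An analytic counterpart is due to Temkin \cite[\S6.3]{Tem10}. Dutta and Ghosh \cite{DG26} took up the case $n=1$ over perfect fields of rank one and odd characteristic. When $K$ equals its absolute ramification field, they prove henselian rationality over the relative algebraic closure of $K$ in $F^h$. They leave open the descent from that field to $K$, and the descent from the absolute ramification field. All these arguments use tools special to curves, such as normal forms for Artin--Schreier polynomials in one variable.

For $n\ge2$, ramification can be eliminated over finitely ramified fields and for subfields of the completion of $K$ \cite[\S2]{Kuh19}, and for Abhyankar places and certain closely related ones \cite{KK05,KK09}. In small dimension there is resolution of singularities \cite{CP19}. The general results require a finite extension of $F$, of uncontrolled degree \cite{KK09,Kuh19,Tem13}.

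\subsection{A uniform bound for the defect}
Recall that \textit{deeply ramified} fields of rank one include all perfect fields of characteristic $p$ and rank one, and all perfectoid fields (see Section \ref{sec:fields}). Our central result is the following.

\begin{Theorem}\label{thm:main}
Assume that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(K,v)$ is deeply ramified, $v$ and $w$ have rank one, $F|K$ is separable and $Fw|Kv$ is algebraic;
\item $(K,v)$ is tame, of arbitrary rank, and $(F|K,w)$ is immediate.
\end{enumerate}
Then there are $X_1,\dots,X_n\in F^h$ such that
\[ [F^h:K(X_1,\dots,X_n)^h]\le (n+1)!. \]
If $K$ is algebraically closed in $F^h$, which is always so in case \textup{(b)}, they can be chosen in $F$.
\end{Theorem}

The bound depends on nothing but $n$. An extension of henselian fields of degree less than $p$ is tame, and is trivial if it is also immediate. Hence we obtain:

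\begin{Corollary}\label{cor:main}
In the situation of Theorem \ref{thm:main}, assume that $p>(n+1)!$. Then $F^h$ is a tame extension of $K(X_1,\dots,X_n)^h$. In particular, if $(F|K,w)$ is immediate, then it is henselian rational.
\end{Corollary}

Thus Kuhlmann's theorem holds in each transcendence degree for all but finitely many $p$, and so does its analogue over perfect and perfectoid fields of rank one. For $n=1$ the condition says that $p$ is odd, which is the setting of \cite{DG26}. The hypothesis on $Fw$ in (a) cannot be dropped for any $p$ (Section \ref{sec:example}). Some hypothesis on $K$ is needed as well, since henselian rationality can fail over imperfect defectless fields \cite{Kuh01}.

\subsection{Extensions of Type II}
We do not know how to remove the restriction on $p$ from Corollary \ref{cor:main} in general. We can remove it for the following class, which extends to all $n$ the class considered in \cite[\S8.4]{DG26}.

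\begin{Definition}
Let $w$ have rank one; $v$ may be trivial. We say that $(F|K,w)$ is of \textbf{Type II} if it has a separating transcendence basis $X_1,\dots,X_n$ such that $X_n$ lies in the topological closure of $\ol{K(X_1,\dots,X_{n-1})}$ in $\ol F$.
\end{Definition}

\begin{Theorem}\label{thm:typeII}
Let $w$ have rank one; $v$ may be trivial.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(F|K,w)$ is of Type II, then it is henselian rational.
\item If $K$ is perfect of characteristic $p$ and the completion $\widehat F$ is inseparable over $F$, then $(F|K,w)$ is of Type II, and hence henselian rational.
\end{enumerate}
\end{Theorem}

Here the extension need not be immediate, and $K$ is arbitrary in (i).

\subsection{The method}
We do not decompose $F^h$ into Artin--Schreier extensions. Instead we take a large linear system $U$ on a projective model of $F$, with Chow form $R$, and proceed as follows.
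\begin{enumerate}[label=(\Alph*)]
\item Over $\ol K$, choose a lattice in $U$ which maximizes the value of $R$ minus a multiple of the colength. Since $\deg R/\dim U$ is close to $(n+1)!$, the reduction of $R$ then vanishes to order at most $(n+1)!$ at the center of $w$.
\item Make the maximizer unique, hence Galois stable, and approximate it by data defined over $K$. The error is absorbed by the positive distance between $w$ and the boundary of its residue class.
\item Read off the henselian degree from a Newton polygon of $R$.
\end{enumerate}
The constant and the inequality in (A) go back to Mumford, who showed that asymptotic Chow semistability bounds multiplicities by $(n+1)!$ \cite[\S3]{Mum77}. Optimizing a lattice to improve a model is familiar from \cite{Bur92,Kol97}. Deducing rationality from uniqueness is Kempf's idea \cite{Kem78}, and the approximation in (B) is the almost descent of Tate and Faltings \cite{GR03}. Step (C) is a version in several variables of the degree bound of Kuhlmann and Vlahu \cite[Theorem 9.1]{KV14}; see also \cite[\S5]{DG26}.

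Section \ref{sec:prelim} collects facts on lattices and Chow forms. Section \ref{sec:lattices} constructs the lattice. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:typeII} in Section \ref{sec:typeII}. Section \ref{sec:example} contains the example, and Section \ref{sec:concl} gives a geometric consequence and states the problem that remains.

\section{Preliminaries}\label{sec:prelim}
In Sections \ref{sec:prelim} and \ref{sec:lattices}, $(K,v)$ is henselian and nontrivially valued. We write $\cO$ and $\fm$ for the valuation ring of $\ol K$ and its maximal ideal, and $G$ for $\operatorname{Aut}(\ol K|K)$.

\subsection{Tame fields and deeply ramified fields}\label{sec:fields}
A henselian field is \textbf{tame} if all its finite extensions are tame. Equivalently, it is defectless, its value group is $p$-divisible and its residue field is perfect. We use the following standard facts (see \cite[\S\S2--3]{Kuh16} for the first two).
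\begin{enumerate}[label=(T\arabic*)]
\item The residue field of a coarsening of $v$ on a tame field is tame for the induced valuation.
\item An immediate extension of a tame field $K$ is linearly disjoint from $\ol K$.
\item A finite tame Galois extension has a basis $(b_i)$ whose dual basis for the trace form satisfies $vb_i^*=-vb_i$.
\end{enumerate}
For (T3), lift a basis of the residue field in the unramified step, take Kummer eigenvectors in the totally ramified step, and multiply.

A field of rank one, henselian or not, is \textbf{deeply ramified} if $vK$ is not discrete and the Frobenius is surjective on $\cO_{\widehat K}/p$. We need two properties (\cite[\S6.6]{GR03}, \cite{KR23}).
\begin{enumerate}[label=(D\arabic*)]
\item Algebraic extensions of deeply ramified fields are deeply ramified.
\item Let $K$ be henselian and deeply ramified, $L|K$ finite Galois and $\eta>0$. Then there are $c\in K$ with $0\le vc<\eta$ and finitely many $a_i,b_i\in\cO_L$ such that $cy=\sum_i a_i\Tr(b_iy)$ for all $y\in L$.
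\end{enumerate}
For perfect $K$ of characteristic $p$, (D2) is elementary: a scaled pair of dual bases gives such an identity for some $c\neq0$, and one extracts $p^r$-th roots.

\subsection{Lattices}
Let $V$ be a finite-dimensional $K$-vector space and $\ol V=V\otimes_K\ol K$. A \textbf{lattice} is the $\cO$-span of a basis of $\ol V$. It is \textbf{rational} if the basis can be chosen in $V$. For a polynomial function $P$ on $\ol V$, or a finite tuple of them, $v_\Lambda P$ denotes the least value of a coefficient with respect to a basis of the lattice $\Lambda$. This is also the least value that $P$ takes on $\Lambda$.

Since $K^\sep$ is dense in $\ol K$, every lattice $\Lambda$ has a basis in $V\otimes L$ for some finite Galois extension $L|K$. If $\Lambda$ is $G$-stable, $\lambda$ is one of these basis vectors and $b\in L$, then
\begin{equation}\label{eq:trace}
\Tr(b\lambda)\in V\cap b\Lambda .
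\end{equation}

\begin{Lemma}\label{lem:tamedescent}
If $K$ is tame, every $G$-stable lattice has a basis of the form $(c_ie_i)$ with $c_i\in\ol K$ and $e_i\in V$.
\end{Lemma}

\begin{proof}
With $b_i$ as in (T3) we have $\lambda=\sum_i b_i^*\Tr(b_i\lambda)$, and each summand lies in $\Lambda$ by \eqref{eq:trace}. So $\Lambda$ is generated by vectors of the required form. By Nakayama's Lemma some of them form a basis.
\end{proof}

\begin{Lemma}\label{lem:points}
Assume that $K$ is deeply ramified and $\Lambda$ is $G$-stable, or that $K$ is tame and $\Lambda$ is rational. Let $P,Q$ be nonzero polynomials on $\ol V$ and let $0<\delta\in v\ol K$. Then there is $y\in\Lambda\cap V$ with
\[ vP(y)<v_\Lambda P+\delta\quad\text{and}\quad Q(y)\ne0. \]
\end{Lemma}

\begin{proof}
Fix $\eta>0$ in $v\ol K$ with $2\eta\deg P<\delta$. There are a rational lattice $\Lambda_0$ and $c\in K$ with $0\le vc<\eta$ such that $c\Lambda\subseteq\Lambda_0\subseteq\Lambda$. Indeed, in the second case take $\Lambda_0=\Lambda$. In the first case apply (D2) and let $\Lambda_0$ be spanned by the vectors $\Tr(b_i\lambda)$, where $\lambda$ runs through a basis of $\Lambda$. It follows that $v_{\Lambda_0}P\le v_\Lambda P+\eta\deg P$.

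Let $(y_j)$ be a basis of $\Lambda_0$ contained in $V$. In both cases $vK$ has infinitely many elements between $0$ and $\eta$. We can therefore choose $c_j\in K$ with $0<vc_j<\eta$ such that, for $y=\sum c_jy_j$, the nonzero terms of $P(y)$ have pairwise distinct values, and likewise for $Q(y)$. Then $Q(y)\neq0$ and $vP(y)\le v_{\Lambda_0}P+\eta\deg P$.
\end{proof}

\subsection{Chow forms}\label{sec:chow}
Let $Z$ be a geometrically integral projective $K$-variety of dimension $n$, embedded with degree $d$ by a space of sections $U$. Its \textbf{Chow form} $R$ is a nonzero form on $U^{n+1}$ of total degree $(n+1)d$, with coefficients in $K$ (see \cite[\S I.3]{Kol96}). Over any algebraically closed extension of $K$, it vanishes exactly at the tuples of sections having a common zero on $Z$. It satisfies $R(A\ell)=(\det A)^dR(\ell)$ for $A\in\mathrm{GL}_{n+1}$.

\section{Lattices of small order}\label{sec:lattices}
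Throughout this section, $U$ is a $K$-vector space of dimension $M\geq 1$, and $R$ is a nonzero finite tuple of forms of one degree $D$ on $U^{n+1}$, with coefficients in $K$. Tuples are allowed for the sake of an induction in Proposition \ref{prop:tame}. For a lattice $W\subset\ol U$ we abbreviate $v_{W^{n+1}}R$ to $v_WR$. We fix a rational number
\[ C>D/M. \]

\subsection{A canonical lattice}
Fix a rational lattice $W_0$ and take $0\ne\varpi\in\fm$. Call a lattice $W$ \textbf{admissible} if $\varpi W_0\subseteq W\subseteq W_0$. Consider the matrix whose columns express a basis of $W$ in a basis of $W_0$, and let $\sigma_t(W)$ be the least value of its $t\times t$ minors. This does not depend on the bases. Put
\[ \mu(W):=v_WR-C\sigma_M(W). \]

\begin{Proposition}\label{prop:canonical}
There is exactly one admissible lattice $W(\varpi)$ at which $(\mu,\sigma_1,\dots,\sigma_M)$ is lexicographically maximal. It is $G$-stable and is not contained in $\fm W_0$.
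\end{Proposition}

\begin{proof}
For fixed numerical data, the existence of a maximizer is a first order statement about an algebraically closed nontrivially valued field. By Robinson's theorem \cite{Rob56}, it suffices to prove it when this field is complete of rank one. The admissible lattices are then the $gW_0$, where $(g,g')$ runs through the affinoid $A$ of pairs of integral matrices with $gg'=\varpi$. Each of $v_WR,\sigma_1,\dots,\sigma_M$ is the minimum of the values of finitely many analytic functions without common zero on $A$. Hence $A$ is a finite union of rational subdomains, on each of which $\mu$ and the $\sigma_t$ are rational multiples of values of invertible analytic functions. By the maximum modulus principle \cite[6.2.1/4]{BGR84}, such a quantity attains its maximum on a nonempty affinoid, and it does so along a rational subdomain. Applying this to $\mu,\sigma_1,\dots,\sigma_M$ in turn, we obtain a maximizer.

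Let $W^+$ and $W^-$ be two maximizers. By the theory of elementary divisors, there are a basis $(f_i)$ of $\ol U$ and $a_i\in\ol K^\times$ such that $W^\pm=\bigoplus\cO a_i^{\pm1}f_i$. The lattice $W=\bigoplus\cO f_i$ lies between $W^+\cap W^-$ and $W^++W^-$, so it is admissible. With these bases, the value of any coefficient of $R$, or of any minor, for $W$ is the mean of the corresponding values for $W^+$ and $W^-$. Thus $\mu(W)\ge\mu(W^\pm)$ and $\sigma_t(W)\ge\sigma_t(W^\pm)$ for all $t$. By maximality these are equalities.

By Gaussian elimination with pivots of least value, we can order the $f_i$ so that, for every $t$, some $t\times t$ minor in the first $t$ columns has value $\sigma_t(W)$. The corresponding minors for $W^\pm$ have values $\sigma_t(W)\pm v(a_1\cdots a_t)$, and neither is smaller than $\sigma_t(W)$. Therefore $v(a_1\cdots a_t)=0$ for all $t$, and $W^+=W^-$.

The group $G$ preserves admissibility, $\mu$ and the $\sigma_t$, so it fixes $W(\varpi)$. Finally, if $W(\varpi)\subseteq\fm W_0$, then $t^{-1}W(\varpi)$ is admissible for some $t\in\fm\setminus\{0\}$. Passing to it increases $\mu$ by $(CM-D)vt>0$, a contradiction.
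\end{proof}

\subsection{The order at the center}
From now on $U$ is a subspace of a valued extension $(F,w)$ of $K$ which is linearly disjoint from $\ol K$, so that $\ol U\subset\ol F$. We assume that $w$ has rank one or that $wF=vK$. For a lattice $W$, let $w(W)$ be the least value of an element of $W$.

\begin{Definition}
The \textbf{center} of $W$ is the image $S$ of $\{\ell\in W\mid w\ell>w(W)\}$ in $W/\fm W$. We denote its codimension by $h(W)$. A basis $e_1,\dots,e_M$ of $W$ is \textbf{adapted} if $we_i>w(W)$ for all $i>h:=h(W)$. Given an adapted basis, write
\[ R=R_0+\dots+R_D, \]
where $R_j$ has total degree $j$ in the coordinates belonging to $e_1,\dots,e_h$. The \textbf{order} $m(W)$ is the least $j$ with $v_WR_j=v_WR$.
\end{Definition}

Thus $m(W)$ is the order of vanishing along $S^{n+1}$ of the reduction of $R$, and is independent of the basis. Neither $h$ nor $m$ changes when $W$ is multiplied by a scalar. For an adapted basis we have
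\begin{equation}\label{eq:indep}
w\Big(\sum_{i\le h}a_ie_i\Big)=w(W)+\min_{i\le h}va_i\qquad(a_i\in\ol K).
\end{equation}
For a proper convex subgroup $\Delta$ of $v\ol K$, let $v_\Delta$ and $w_\Delta$ be the corresponding coarsenings, and let $W_\Delta$ be the lattice for $v_\Delta$ generated by $W$. All the definitions above apply to $W_\Delta$.

We first make sure that the constraint $\varpi W_0\subseteq W$ is not felt at the center.

\begin{Lemma}\label{lem:cap}
There is $\varpi$ such that $w(W(\varpi))<w(W_0)+\frac12v\varpi$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the algebraic closure of the rational function field $\ol K(\epsilon)$, with an extension of $v$ such that $v\epsilon>v\ol K$. Each integral element of $\Omega$ differs from an element of $\cO$ by one of value greater than $v\ol K$. Apply Proposition \ref{prop:canonical} over $\Omega$. The lattice $W(\epsilon)$ contains a vector with integral coordinates in a basis of $W_0$, one of which is a unit. So there is a nonzero $e\in W_0$ such that $W(\epsilon)$ contains a vector congruent to $e$ modulo every nonzero element of $\fm$.

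Choose $c\in\ol K^\times$ with $vc>2(we-w(W_0))$. The statement ``there is $\varpi\neq0$ with $v\varpi\ge vc$ such that $W(\varpi)$ meets $e+cW_0$'' is first order with parameters in $\ol K$, and holds over $\Omega$. By model completeness \cite{Rob56} it holds over $\ol K$. All elements of $e+cW_0$ have value $we$, and $we<w(W_0)+\frac12v\varpi$.
\end{proof}

\begin{Proposition}\label{prop:order}
There is a $G$-stable lattice $W$ such that
\[ m(W_\Delta)\le C\,h(W_\Delta) \]
holds for $\Delta=0$, and for every $\Delta$ such that no multiple of $W_\Delta$ is rational.
\end{Proposition}

\begin{proof}
Take $W=W(\varpi)$ with $\varpi$ as in Lemma \ref{lem:cap}. If $v\varpi\in\Delta$, then $W_\Delta=(W_0)_\Delta$ is rational. So assume $v_\Delta\varpi>0$, and put $h=h(W_\Delta)$ and $m=m(W_\Delta)$.

Let $\mathfrak p\subset\cO$ be the maximal ideal of $v_\Delta$. The image of $W$ in the quotient of $W_\Delta/\mathfrak pW_\Delta$ by the center is finitely generated and torsion free over $\cO/\mathfrak p$, hence free. Therefore $W$ has a basis $e_1,\dots,e_M$ which is adapted for $W_\Delta$. Choose $t\in\ol K$ such that $\rho:=v_\Delta t$ is positive and so small that
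\[ \rho<\tfrac12v_\Delta\varpi,\qquad \rho<w_\Delta e_i-w_\Delta(W)\ \ (i>h),\qquad m\rho<v_{W_\Delta}R_j-v_{W_\Delta}R\ \ (j<m). \]
Let $W'$ be the lattice spanned by $te_1,\dots,te_h,e_{h+1},\dots,e_M$.

We claim that $W'$ is admissible. Take $\ell=\sum a_ie_i\in\varpi W_0$; the $a_i$ lie in $\cO$. By Lemma \ref{lem:cap}, $w\ell>w(W)+\frac12v\varpi$, whence $w_\Delta\ell>w_\Delta(W)+\rho$. The same bound holds for each $a_ie_i$ with $i>h$. Now \eqref{eq:indep} for $w_\Delta$ gives $v_\Delta a_i>\rho$ for $i\le h$. So $\ell\in W'$, which proves the claim.

Passing from $W$ to $W'$ adds $j\,vt$ to the value of $R_j$ and $h\,vt$ to $\sigma_M$. By the choice of $\rho$, it adds $m\rho$ to $v_WR$ modulo $\Delta$. The inequality $\mu(W')\le\mu(W)$, read modulo $\Delta$, is therefore $(m-Ch)\rho\le0$.
\end{proof}

\subsection{Rational lattices over tame fields}
In rank one, Lemma \ref{lem:points} will allow us to work with the lattice just constructed. In higher rank we must make the lattice rational, and we do so one coarsening at a time.

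\begin{Proposition}\label{prop:tame}
Let $K$ be tame and $(F|K,w)$ immediate. Then $U$ has a basis $e_1,\dots,e_M$ such that $we_1<we_i$ for all $i\ge2$ and the lattice spanned by the $e_i$ has order at most $C$.
\end{Proposition}

\begin{proof}
We use induction on $M$, for all $K$, $F$ and $R$ at once. Choose a rational number $C'$ with $D/M<C'<C$, and let $W$ be given by Proposition \ref{prop:order} for $C'$. By Lemma \ref{lem:tamedescent}, $W$ has a basis $(c_ie_i)$ with $e_i\in U$. After renumbering, multiplying $W$ by a scalar and dividing $U$ by $e_1$, we may assume that $c_1=e_1=1$ and $w(W)=0$.

Suppose that all $vc_i$ lie in $vK$. Then we may take all $c_i=1$. As $Fw=Kv$, subtracting elements of $\cO\cap K$ from the $e_i$ achieves $we_i>0$ for $i\ge2$. So $h(W)=1$ and $m(W)\le C'$, as required.

Otherwise, let $\Delta$ be the largest convex subgroup of $v\ol K$ such that $vc_i\notin vK+\Delta$ for some $i$. Write $v',w'$ for $v_\Delta,w_\Delta$, and $K',F'$ for the residue fields $Kv',Fw'$. Then $K'$ is tame by (T1), and $F'|K'$ is immediate. Since $c_1=1$ and some $v'c_i$ lies outside $v'K$, no multiple of $W_\Delta$ is rational. Hence $m:=m(W_\Delta)$ and $h:=h(W_\Delta)$ satisfy $m\le C'h$.

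\smallskip\noindent\textit{Step 1: an adapted basis of $W_\Delta$.} We may take $c_i=1$ whenever $v'c_i\in v'K$. The other vectors $c_ie_i$, of which there is at least one, have positive $w'$-value because $w'F=v'K$. Transform the vectors of the first kind by an invertible matrix over the valuation ring of $(K,v')$, so that some of them have $K'$-linearly independent residues in $F'$ and the rest have positive $w'$-value. By (T2) these residues stay independent over $\ol{K'}$. After renumbering we thus have an adapted basis of $W_\Delta$,
\[ e_1,\dots,e_h,\ c_{h+1}e_{h+1},\dots,c_Me_M,\qquad e_i\in U,\quad h<M. \]

\smallskip\noindent\textit{Step 2: a rational lattice for $v'$.} Choose $\rho\in v'K$ with $0<2\rho<w'(c_ie_i)$ for all $i>h$. By the maximality of $\Delta$, each $v'c_i$ is congruent modulo $v'K$ to an element $\gamma$ bounded in absolute value by a multiple of $\rho$. As $v'K$ is $p$-divisible, the order $q$ of $\gamma$ modulo $v'K$ is prime to $p$, and $\gamma\equiv\gamma/p^s$ whenever $p^s\equiv1\bmod q$. So there are $c_i'\in K$ with
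\[ |v'c_i'-(v'c_i-\rho)|<\frac{\rho}{2D+1}\qquad(i>h). \]
Replace $c_i$ by $c_i'$. The new vectors still have positive $w'$-value. The $v'$-value of $R_j$ changes by $-(D-j)\rho$, up to an error smaller than $\rho/2$. Hence every $R_j$ with $j>m$ now has larger value than $R_m$, and the new lattice has order $m'\le m$. Absorb the $c_i'$ into the $e_i$, and multiply $R$ by an element of $K^\times$ so that its least $v'$-value in this basis is $0$. If $\Delta=0$, then $F'=K'$ and $h=1$, and the proof is finished.

\smallskip\noindent\textit{Step 3: the induction.} Let $\Delta\neq0$, and let $U'\subset F'$ be the span of the residues of $e_1,\dots,e_h$. Expand the residue of $R_{m'}$ in the coordinates belonging to $e_{h+1},\dots,e_M$. Its coefficients form a nonzero tuple $R'$ of forms of degree $m'<Ch$ on $U'^{\,n+1}$. The induction hypothesis provides a basis of $U'$ with the required properties for $R'$. Lifting the change of basis, we may assume that it consists of the residues of $e_1,\dots,e_h$.

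Finally, divide $e_{h+1},\dots,e_M$ by an element $t\in K$ with $vt\in\Delta$. Then $we_1<we_i$ for all $i\ge2$. The value of $R_j$ changes by $-(D-j)vt$. For $j<m'$ it stays larger than that of $R_{m'}$, because it is so modulo $\Delta$. For $j>m'$ it becomes larger than that of $R_{m'}$ once $vt$ is large enough in $\Delta$. The reduction of $R$ for $v$ is then that of $R_{m'}$. So the order of our lattice equals the order of the chosen lattice for $R'$, which is at most $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From a lattice to a transcendence basis}

\begin{Proposition}\label{prop:basis}
In the situation of Theorem \ref{thm:main}, assume that $K$ is algebraically closed in $F^h$. Then $F|K$ has a transcendence basis $X$ with $[F^h:K(X)^h]\le(n+1)!$.
\end{Proposition}

\begin{proof}
The field $K$ is henselian and nontrivially valued. The extension $F^h|K$ is regular; in case (b) this is (T2). Hence $G$ acts on $F^h\ol K$ over $F^h$, and this action preserves $w$.

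Take a projective model $Z$ of $F|K$ and a very ample line bundle $\mathcal L$ on it. For $U=H^0(Z,\mathcal L^s)$, of dimension $M$ and degree $d$, the ratio $d/M$ tends to $n!$ as $s$ grows. Put $C=(n+1)!+\frac12$, and fix $s$ with $M\geq n+2$ and $(n+1)d<CM$. Let $R$ be the Chow form. Dividing by a nonzero section, we regard $U$ as a subspace of $F$.

In case (a), let $W$ be the lattice of Proposition \ref{prop:order}. The residue field of $F\ol K$ is that of $\ol K$, so $h(W)=1$. In case (b), let $W$ be the rational lattice of Proposition \ref{prop:tame}. In both cases
\[ m:=m(W)\le(n+1)!, \]
and $W$ has a basis $e_1,\dots,e_M$ with $we_1<we_i$ for $i\ge2$, which lies in $U$ in case (b). Multiply $R$ by an element of $\ol K^\times$ so that $v_WR=0$. Choose $t\in K$ such that $\rho:=vt$ satisfies $0<\rho<w(e_i/e_1)$ for all $i\geq2$, and put
\[ W_1:=\cO te_1\oplus\bigoplus_{i\ge2}\cO e_i=\{\ell\in W\mid w\ell\ge w(W)+\rho\}. \]
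This lattice is $G$-stable in case (a), by the second description, and rational in case (b), by the first.

For $(\ell_0,\ell_1,\dots,\ell_n,u)$ in the lattice $\Lambda:=W\times W_1^{n+1}$, consider
\[ g(Y,T):=R(\ell_1-Y_1\ell_0,\dots,\ell_n-Y_n\ell_0,\ u-T\ell_0)=\sum_i g_i(Y)T^i\ \in\ \cO[Y_1,\dots,Y_n,T]. \]
Let $\lambda(\ell_0)\in\cO$ be the $e_1$-coordinate of $\ell_0$, and define a polynomial function on $\Lambda$ by
\[ P(\ell_0,\dots,\ell_n,u):=\lambda(\ell_0)\,g_m(0). \]

We claim that $v_\Lambda P=0$. The reduction of $R_m$ is nonzero, so $R_m$ is a unit at some point of $W^{n+1}$ whose vector of $e_1$-coordinates has nonzero reduction. Like $R$, the form $R_m$ is multiplied by $(\det A)^d$ under $A\in\mathrm{GL}_{n+1}(\cO)$. So we may take this point to be $(\ell_1,\dots,\ell_n,u-e_1)$ with $\ell_1,\dots,\ell_n,u$ in the span of $e_2,\dots,e_M$. Then $P(e_1,\ell_1,\dots,\ell_n,u)=R_m(\ell_1,\dots,\ell_n,u-e_1)$ is a unit, and the claim follows.

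A general linear projection of $Z$ to $\mathbb P^{n+1}$ is birational onto its image. By Lemma \ref{lem:points} we can therefore choose $(\ell_0,\dots,\ell_n,u)\in\Lambda\cap U^{n+2}$ such that $vP<\tau:=\rho/2$ and
\[ F=K(X_1,\dots,X_n,\xi),\qquad\text{where } X_a:=\ell_a/\ell_0\text{ and }\xi:=u/\ell_0. \]
Both factors of $P$ are integral, so both have value less than $\tau$. In particular $w\ell_0=we_1+v\lambda(\ell_0)<w(W)+\tau$. Since $\ell_a,u\in W_1$, we get $wX_a>\tau$ and $w\xi>\tau$. Consequently,
\begin{equation}\label{eq:newton}
wg_i(X)\ge0\ \text{ for all } i,\qquad wg_m(X)=vg_m(0)<\tau .
\end{equation}

The sections $\ell_a-X_a\ell_0$ and $u-\xi\ell_0$ all vanish at the generic point of $Z$, so $g(X,\xi)=0$. The polynomial $g(X,T)$ is nonzero by \eqref{eq:newton}, and is a scalar multiple of a polynomial over $K(X)$. Hence $X$ is a transcendence basis. For $i>m$, \eqref{eq:newton} gives
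\[ wg_i(X)+i\tau\ge(m+1)\tau>wg_m(X)+m\tau. \]
By the Newton polygon, $g(X,T)$ has at most $m$ roots of value at least $\tau$, counted with multiplicity. The minimal polynomial of $\xi$ over $K(X)^h$ divides $g(X,T)$, and all its roots have value $w\xi>\tau$. As $F^h=K(X)^h(\xi)$, we conclude that $[F^h:K(X)^h]\le m$.
\end{proof}

\subsection{Descent from the implicit constant field}
The first lemma is the Krasner argument of \cite[Lemma 2.21]{Kuh04} and \cite[Lemma 8.1]{DG26}.

\begin{Lemma}\label{lem:krasner}
Let $E$ be a subfield of $F^h$ such that $wE$ is cofinal in $wF$. Let $a,x\in F^h$, with $a$ separable algebraic over $E$. Then $E(a,x)^h=E(y)^h$ for some $y\in F^h$.
\end{Lemma}

\begin{proof}
Choose $c\in E^\times$ such that $w(cx)>w(a'-a)$ for all conjugates $a'\ne a$ of $a$ over $E$, and put $y=a+cx$. A conjugate $a'$ of $a$ over $E(y)^h$ satisfies $w(y-a')=w(y-a)$, so $a'=a$. Thus $a$, and with it $x$, lies in $E(y)^h$.
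\end{proof}

Let $I$ be the relative algebraic closure of $K$ in $F^h$, the \textbf{implicit constant field} of \cite{Kuh04}. It may be infinite over $K$. The next lemma shows that this does not matter.

\begin{Lemma}\label{lem:IC}
Assume that $F|K$ is separable and $vK$ is cofinal in $wF$. Let $X_1,\dots,X_n\in F^h$ be algebraically independent over $K$. Then there is $Y\in F^h$ with
\[ I(X_1,\dots,X_n)^h=K(Y,X_2,\dots,X_n)^h. \]
\end{Lemma}

\begin{proof}
The field $F(X)$ is finite over $K(X)$ and has henselization $F^h$. So $F^h$ is finite over $K(X)^h$, and hence so is its subfield $I(X)^h=I\cdot K(X)^h$. As $I|K$ is separable, $I(X)^h=K(a,X)^h$ for some $a\in I$. Apply Lemma \ref{lem:krasner} with $E=K(X_2,\dots,X_n)$ and $x=X_1$.
\end{proof}

For $n=1$ this answers \cite[Problem 9.2]{DG26} affirmatively.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (b), $K$ is algebraically closed in $F^h$ by (T2), and Proposition \ref{prop:basis} applies. In case (a), $I$ is deeply ramified by (D1). The function field $FI|I$ is separable, has algebraic residue field extension, and has henselization $F^h$. Proposition \ref{prop:basis} yields $X_1,\dots,X_n\in FI$ with $[F^h:I(X)^h]\le(n+1)!$. Lemma \ref{lem:IC} completes the proof.
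\end{proof}

\section{Extensions of Type II}\label{sec:typeII}

\begin{proof}[Proof of Theorem \ref{thm:typeII}]
(i) Put $E=K(X_1,\dots,X_{n-1})$. The valuation is nontrivial on $E$, since otherwise $\ol E$ would be closed in $\ol F$. Hence $E^\sep$ is dense in $\ol E$. The closure of $\ol E$ in $\ol F$ is an algebraically closed field containing $E(X_n)$, so it is all of $\ol F$. Thus the henselian field
\[ H:=E^\sep\cdot E(X_n)^h \]
is dense in $\ol F$. By Krasner's Lemma it is separably closed, and so it contains $F^h$. By Galois theory, every finite subextension of $H|E(X_n)^h$ is generated by an element of $E^\sep$. Therefore $F^h=E(a,X_n)^h$ with $a\in E^\sep$. Lemma \ref{lem:krasner} gives $F^h=K(X_1,\dots,X_{n-1},Y)^h$.

(ii) Let $X_1,\dots,X_n$ be a separating transcendence basis. As $K$ is perfect, it is a $p$-basis of $F$. Since $\widehat F|F$ is inseparable, it becomes $p$-dependent in $\widehat F$. After renumbering,
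\begin{equation}\label{eq:pdep}
X_n\in\widehat F^{\,p}(X_1,\dots,X_{n-1}).
\end{equation}
Put $E=K(X_1,\dots,X_{n-1})$, and suppose that there is $\gamma$ with $w(X_n-c)\le\gamma$ for all $c\in\ol E$. Let $\partial$ be the $\ol E$-derivation of $\ol E(X_n)$ with $\partial X_n=1$. For $f=c_0\prod(X_n-c_i)^{m_i}$ we have $\partial f/f=\sum m_i/(X_n-c_i)$, so $w(\partial f)\ge wf-\gamma$. Hence $\partial$ extends to the completion $H$ of $\ol E(X_n)$, and then to its finite separable extension $HF$. This field is complete, so it contains $\widehat F$. Now $\partial$ vanishes on the right hand side of \eqref{eq:pdep} but not at $X_n$, a contradiction. So $X_n$ lies in the closure of $\ol E$.
\end{proof}

\begin{Remark}
If a valuation of higher rank has a coarsening of rank one and of Type II, then it is henselian rational too. Indeed, the henselization for the coarsening is contained in that for the valuation itself, so the same elements can be used.
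\end{Remark}

\section{An example}\label{sec:example}
We show that Corollary \ref{cor:main}(a) fails, for every $p$, when $Fw|Kv$ is allowed to be transcendental.

By \cite[Example 9.3]{DG26} there is a perfect henselian field $K$ of rank one and characteristic $p$, with residue field $k=\ol{\mathbb F}_p\subset K$, which has an Artin--Schreier extension. By Witt's theory this embeds in a cyclic extension $K'|K$ of degree $p^2$; let $\sigma$ generate its Galois group. Choose also a function field $E|k$ of transcendence degree one with a $k$-automorphism $\tau$ of order $p^2$.

Let $F'$ be the fraction field of $E\otimes_kK'$. Give it the Gauss valuation $w$, which extends $v$, is trivial on $E$ and has residue field $E$. The automorphism $\tau\otimes\sigma$ preserves $w$. Let $F$ be its fixed field. This is a function field of transcendence degree one over $K$, and $F'=FK'$.

\begin{Proposition}
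There is no $X\in F^h$ such that $F^h|K(X)^h$ is a finite tame extension.
\end{Proposition}

\begin{proof}
Since $\tau\otimes\sigma$ acts with order $p^2$ on the residue field, $F'^{\,h}|F^h$ is unramified of degree $p^2$. Suppose that $X$ exists. Then $F'^{\,h}|K(X)^h$ is tame, and so is its subextension $K'(X)^h|K(X)^h$. The latter is cyclic of degree $p^2$, hence unramified. So $\sigma$ acts with order $p^2$ on the residue field of $K'(X)$, fixing $k$. This residue field is transcendental over $k$, so it is a rational function field $k(x)$ by the Ruled Residue Theorem \cite{Ohm83}. But $\mathrm{PGL}_2(k)$ has no element of order $p^2$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}
In geometric terms, henselian rationality says that a variety looks like affine space near the given valuation, over the ground field itself.

\begin{Corollary}
Let $K$ be a perfectoid field of residue characteristic $p>(n+1)!$ and let $Z$ be a smooth $K$-variety of dimension $n\ge1$. Let $z\in Z^{\mathrm{an}}$ be a point whose completed residue field $\mathcal H(z)$ is immediate over $K$. Then $z$ has a neighbourhood isomorphic over $K$ to an open subset of $\mathbb A^{n,\mathrm{an}}_K$.
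\end{Corollary}

\begin{proof}
Let $F$ be the residue field of the scheme point under $z$. It is separable over $K$, of transcendence degree $r\le n$. If $r\ge1$, Corollary \ref{cor:main} gives $F^h=K(X_1,\dots,X_r)^h$. The field $F(X_1,\dots,X_r)$ is the residue field of a point $\zeta$ on an \'etale $Z$-scheme $Z'$, and is separable over $K(X_1,\dots,X_r)$. Lifts of the $X_i$, together with regular parameters at $\zeta$, define a map $Z'\to\mathbb A^n_K$ which is \'etale at $\zeta$. If $r=0$, take $Z'=Z$ and \'etale coordinates of which the first lifts a primitive element of $F|K$.

In both cases there is a point $z'$ above $z$ at which the \'etale maps $Z'\to Z$ and $Z'\to\mathbb A^n_K$ induce isomorphisms of completed residue fields. Both maps are then local isomorphisms at $z'$ by \cite[Theorem 3.4.1]{Ber93}.
\end{proof}

For $p\le(n+1)!$, Theorem \ref{thm:main} bounds the defect but does not eliminate it. Our method averages over a linear system, and the factor $(n+1)!$ is the price of this averaging. By Theorem \ref{thm:typeII}, what is left over perfect fields of characteristic $p$ and rank one is the following question.

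\begin{Problem}
Let $K$ be perfect of characteristic $p$ and rank one, and let $(F|K,w)$ be an immediate function field of transcendence degree $n$ with $p\le(n+1)!$. Assume that $\widehat F|F$ is separable. Is $(F|K,w)$ henselian rational?
\end{Problem}

\end{document}
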